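# A short proof of homological stability for automorphism groups of right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gandini and Wahl proved that the groups $\operatorname{Aut}(A\times B^n)$ satisfy homological stability when $A$ and $B$ are right-angled Artin groups. We give a short proof with the same ranges. It uses one lemma on words in a graph, the Euclidean algorithm and Quillen's spectral sequence. It requires no description of the automorphism groups, and it allows $A$ to be any group.

## 1. Introduction

### Known results

Let $A$ and $B$ be right-angled Artin groups (RAAGs). The main theorem of Gandini and Wahl [GW, Theorem A] says that $\alpha\mapsto\alpha\times\mathrm{id}_B$ induces a map
$$H_i(\operatorname{Aut}(A\times B^n);\mathbb Z)\longrightarrow H_i(\operatorname{Aut}(A\times B^{n+1});\mathbb Z)\tag{1}$$
that is onto for $i\le\frac{n-1}2$ and bijective for $i\le\frac{n-2}2$. If $B$ has no direct factor $\mathbb Z$, the bounds become $\frac n2$ and $\frac{n-1}2$. They also treat twisted coefficients and commutator subgroups. I know of no other proof of their theorem.

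Earlier special cases are $GL_n(\mathbb Z)$ [Ma, vdK] and wreath products [HW]. Sharper ranges are now known for $GL_n(\mathbb Z)$ [KMP].

### What is new

The contribution of this paper is a simpler proof, which also gives a more general statement. Call a nontrivial group *basic* if it is either cyclic, or centreless and directly indecomposable.

**Theorem 1.** *Let $A$ be any group. Let $B$ be a RAAG or, more generally, a finite direct product of basic groups. Put $\varepsilon=0$ if $B$ is centreless and $\varepsilon=1$ otherwise. Then (1) is onto for $n\ge 2i+\varepsilon$ and bijective for $n\ge 2i+\varepsilon+1$.*

A RAAG is centreless exactly when it has no factor $\mathbb Z$, so this contains [GW, Theorem A]. Sections 2–4 prove it. Beyond textbook topology and group homology, they use only two standard facts about a RAAG [Ch2, §2]:

- its centre is generated by the vertices of the defining graph that are adjacent to all other vertices;
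- it has a finite $K(\pi,1)$.

Section 5 recovers the twisted versions [GW, Theorems B, C and 5.1].

The proof in [GW] first determines the automorphism groups, using theorems of Droms, Servatius, Laurence and Fullarton. It then passes connectivity through three auxiliary simplicial complexes, using Maazen's argument for partial bases, the join complexes of [HW] and a comparison theorem from [RW]. All of these steps are removed here. We prove the connectivity of the one complex that matters by a direct induction.

### Credit for ideas

The complex is that of [RW, GW]; for $\mathbb Z^n$ it goes back to Charney [Ch1]. Lemma 2 is an ordered version of [GR, Proposition 2.5], and related arguments for injective words appear in [Ke, Ga]. The two-step induction in §3.2 adapts the argument of Galatius and Randal-Williams for quadratic modules [GR]; Perlmutter [Pe] treated related complexes of pairings. The observation opening §3.1 is classical Krull–Remak–Schmidt reasoning (compare [Jo]). Section 4 is Quillen's argument, with the coefficients placed on the complex as in [Pa, Pu].

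## 2. Words in a graph

Every space is $c$-connected for $c\le-2$, and $(-1)$-connected means nonempty. Every pair is $c$-connected for $c<0$.

Let $\Gamma$ be a simple graph, and write $x\perp y$ for adjacency. Sets of vertices are regarded as induced subgraphs. A *word* is a finite, possibly empty, sequence of pairwise adjacent vertices. For a word $\tau$, let $\tau^\perp$ be the set of vertices adjacent to all its letters.

Let $W(\Gamma)$ be the $\Delta$-complex with one $(k-1)$-simplex for each word of length $k\ge1$. Faces are obtained by deleting letters.

**Lemma 2.**

(a) *Let $\Lambda\subset\Gamma$. Suppose that $W(\Lambda\cap\tau^\perp)$ is $(c-k)$-connected for every word $\tau$ of length $k\ge1$ whose first letter is not in $\Lambda$. Then the pair $(W(\Gamma),W(\Lambda))$ is $c$-connected.*

(b) *If $(W(\Gamma),W(x^\perp))$ is $c$-connected for some vertex $x$, then $W(\Gamma)$ is $c$-connected.*

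*Proof.* (a) Every word is uniquely $u\tau$, where $u$ is a word in $\Lambda$ and the *tail* $\tau$ is empty or begins outside $\Lambda$. Deleting a letter of $u$ preserves the tail, and deleting a letter of $\tau$ shortens it. So the words with tail of length at most $k$ form a subcomplex $W_k$, and $W_0=W(\Lambda)$.

We obtain $W_k$ from $W_{k-1}$ by attaching, for each tail $\tau$ of length $k$, the join
$$W(\Lambda\cap\tau^\perp)*\Delta^{k-1}\quad\text{along}\quad W(\Lambda\cap\tau^\perp)*\partial\Delta^{k-1}.$$
The first space is contractible. The second is the $(k-1)$-fold suspension of a $(c-k)$-connected space, so it is $(c-1)$-connected. Hence each pair $(W_k,W_{k-1})$ is $c$-connected.

(b) Every sphere of dimension at most $c$ can be deformed into $W(x^\perp)$. It then contracts in the cone formed by the words $ux$, with $u$ a word in $x^\perp$. ∎

## 3. The graph of direct factors

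Fix a basic group $X$. An *$X$-factor* of a group $G$ is a pair $x=(f,p)$ of homomorphisms $f\colon X\to G$ and $p\colon G\to X$ such that $pf=\mathrm{id}$ and $f(X)$ is normal. Then $G=K_x\times f(X)$, where $K_x=\ker p$.

Let $\Gamma(G)$ be the graph of $X$-factors, with $(f,p)\perp(g,q)$ when $pg$ and $qf$ are trivial. Write $W(G)=W(\Gamma(G))$. The group $\operatorname{Aut}(G)$ acts by $\alpha(f,p)=(\alpha f,p\alpha^{-1})$.

If $(g,q)\perp x=(f,p)$, then $g$ lands in $K_x$, and $q$ factors through the projection to $K_x$. This identifies $x^\perp$ with $\Gamma(K_x)$. For a word $\tau=x_1\cdots x_k$ with $x_j=(f_j,p_j)$, put $K_\tau=\bigcap_j\ker p_j$. Induction on $k$ gives
$$G=K_\tau\times f_1(X)\times\dots\times f_k(X),\qquad \tau^\perp\cong\Gamma(K_\tau).\tag{2}$$
In particular,
$$x\perp y\quad\Longrightarrow\quad K_x\cong K_{xy}\times X\cong K_y.\tag{3}$$

Now fix any group $A$ and put $P_n=A\times X^n$. The coordinate inclusions and projections form a word $e_1\cdots e_n$ in $\Gamma(P_n)$. Put $\varepsilon=0$ if $X$ is centreless and $\varepsilon=1$ if $X$ is cyclic.

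**Proposition 3.**

(i) *If $\tau$ is a word of length $k\le n-\varepsilon$ in $\Gamma(P_n)$, then $K_\tau\cong P_{n-k}$.*

(ii) *For $n\ge1$, the complex $W(P_n)$ is $\lfloor (n-2-\varepsilon)/2\rfloor$-connected.*

By (2) and induction, it suffices to prove (i) for $k=1$.

### 3.1. Proof when $X$ is centreless

We claim that for $X$-factors $x=(f,p)$ and $y=(g,q)$ of any group,
$$x\perp y\iff K_x\ne K_y.\tag{4}$$
If $x\perp y$, then $g(X)$ lies in $K_x$ but not in $K_y$.

Conversely, suppose that $K_y\not\subset K_x$, say. The subgroups $p(K_y)$ and $pg(X)$ commute and generate $X$. Their intersection is central, hence trivial, so $X$ is their direct product. Since $X$ is indecomposable and $p(K_y)\neq1$, the map $pg$ is trivial. Thus $g(X)$ lies in $K_x$ and commutes with $f(X)$. It follows that $qf(X)$ commutes with $qg(X)=X$, so $qf$ is trivial too. This proves (4).

(i) By (4), either $K_x=K_{e_n}$ or $x\perp e_n$. In both cases $K_x\cong P_{n-1}$, using (3) in the second.

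(ii) We prove by induction the stronger statement that $W(P_n)$ is $(n-2)$-connected. This is vacuous for $n=0$. For $n\ge1$ take $x=e_n$, and let $\tau$ be a word of length $k$ whose first letter $y$ is not in $x^\perp$. By (4), $y^\perp=x^\perp$, so $x^\perp\cap\tau^\perp=\tau^\perp$.

If $k\le n$, then $W(\tau^\perp)\cong W(P_{n-k})$ is $(n-2-k)$-connected by induction. For $k>n$ that condition is vacuous. Now apply both parts of Lemma 2, with $\Lambda=x^\perp$. ∎

### 3.2. Proof when $X$ is cyclic

Let $R=\operatorname{End}(X)$, which is $\mathbb Z$ or $\mathbb Z/d$. Given $R$-modules $V,\Phi$ and a bilinear map $\Phi\times V\to R$, define the *pairing graph* $\Gamma(V,\Phi)$ as follows. Its vertices are the pairs $(v,\phi)$ with $\phi v=1$, and $(v,\phi)\perp(w,\psi)$ when $\phi w=\psi v=0$. No nondegeneracy is assumed. Since an abelian direct factor is central,
$$\Gamma(G)=\Gamma\big(\operatorname{Hom}(X,Z(G)),\ \operatorname{Hom}(G,X)\big),$$
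with the pairing given by composition.

A vertex $x=(v,\phi)$ of a pairing graph $\Gamma=\Gamma(V,\Phi)$ determines pairing graphs
$$x^\perp=\Gamma(\ker\phi,\ker v)\ \subset\ \Gamma_x:=\Gamma(\ker\phi,\Phi)\ \subset\ \Gamma,$$
where $\ker v=\{\psi:\psi v=0\}$. There is a retraction
$$\rho\colon\Gamma_x\to x^\perp,\qquad \rho(w,\psi)=(w,\ \psi-(\psi v)\phi).$$
It changes neither $w$ nor the values of $\psi$ on $\ker\phi$. Hence for $y,z\in\Gamma_x$,
$$y\perp z\iff\rho y\perp z\iff\rho y\perp\rho z.\tag{5}$$

(i) Let $x=(v,\phi)\in\Gamma(P_n)$ with $n\ge2$. By the Euclidean algorithm, after an automorphism of the last two copies of $X$ we may assume that $\phi$ kills the last copy. Then $e_n\in\Gamma_x$ and $\rho e_n\perp x$. The inclusion map of $\rho e_n$ is that of $e_n$, so (3) gives
$$K_x\cong K_{\rho e_n}\cong P_n/X\cong P_{n-1}.$$

(ii) Say that a pairing graph has *rank $\ge n$* if it contains a word of length $n$; this is no condition when $n\le0$. Let $\Gamma=\Gamma(V,\Phi)$ have rank $\ge n$. We prove three statements. The last gives (ii), since $\Gamma(P_n)$ has rank $\ge n$.

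**Step 1.** *For every linear map $\lambda\colon V\to R$, the graph $\Gamma(\ker\lambda,\Phi)$ has rank $\ge n-1$.*

Take a word $(v_1,\phi_1)\cdots(v_n,\phi_n)$. For $i\ne j$ and $t\in R$, replacing $v_i$ by $v_i+tv_j$ and $\phi_j$ by $\phi_j-t\phi_i$ gives another word. By the Euclidean algorithm, such moves make all but at most one of the $\lambda(v_i)$ zero.

**Step 2.** *For every word $\tau$ of length $k$, the graph $\tau^\perp$ is a pairing graph of rank $\ge n-k$.*

For a vertex $x$, Step 1 shows that $\Gamma_x$ has rank $\ge n-1$. By (5), so does $x^\perp$. Now iterate.

**Step 3.** *$W(\Gamma)$ is $c$-connected, where $c=\lfloor(n-3)/2\rfloor$.*

We induct on $n$, for all pairing graphs at once. The statement is vacuous for $n\le0$. Otherwise choose a vertex $x=(v,\phi)$ and consider $x^\perp\subset\Gamma_x\subset\Gamma$. Let $\tau$ be a word of length $k\ge1$.

- The graph $\Gamma_x\cap\tau^\perp$ is a pairing graph of rank $\ge n-k-1$. This follows from Step 2, and then Step 1 applied to $\tau^\perp$ with $\lambda=\phi$.
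- If $\tau$ lies in $\Gamma_x$, then $x^\perp\cap\tau^\perp=(x\,\rho\tau)^\perp$ by (5). By Step 2, this too is a pairing graph of rank $\ge n-k-1$.

By induction, the complexes of words of these graphs are $\lfloor(n-k-4)/2\rfloor$-connected. This number is at least $c-k$, because $k\ge1$. By Lemma 2(a), both inclusions
$$W(x^\perp)\subset W(\Gamma_x)\subset W(\Gamma)$$
are $c$-connected. Lemma 2(b) finishes the proof. ∎

## 4. Proof of Theorem 1

Keep the notation above and put $G_n=\operatorname{Aut}(P_n)$. Let $F$ be a functor from groups to abelian groups. Theorem 1 needs only the constant functor $\mathbb Z$. Define a chain complex of $G_m$-modules by
$$C_k(P_m;F)=\bigoplus_{|\tau|=k}F(K_\tau)\qquad(k\ge0),$$
where $\tau$ runs over words in $\Gamma(P_m)$. Deleting a letter enlarges $K_\tau$, and the differential is the alternating sum of the induced maps. For $F=\mathbb Z$ we have $H_kC(P_m;\mathbb Z)=\widetilde H_{k-1}(W(P_m))$.

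**Lemma 4 (Quillen's argument).** *Let $a\ge\varepsilon$ be an integer. Suppose that $H_kC(P_m;F)=0$ whenever $m>a$ and $m\ge2k+a$. Then*
$$s_{n,i}\colon H_i(G_n;F(P_n))\to H_i(G_{n+1};F(P_{n+1}))$$
*is onto for $n\ge2i+a$ and injective for $n\ge2i+a+1$.*

*Proof.* Consider the spectral sequence [Br, VII.5]
$$E^1_{k,q}=H_q\big(G_{n+1};C_k(P_{n+1};F)\big)\ \Longrightarrow\ H_{k+q}\big(G_{n+1};C(P_{n+1};F)\big).$$
For $n\ge a$, its limit vanishes when $2(k+q)+a\le n+1$.

Suppose that $n+1-k\ge a$. By Proposition 3(i) and (2), $G_{n+1}$ is transitive on words of length $k$. An automorphism fixes the word $e_{n+2-k}\cdots e_{n+1}$ exactly when it fixes the last $k$ copies of $X$ pointwise and preserves $P_{n+1-k}$. So the stabiliser is $G_{n+1-k}$, and Shapiro's lemma gives
$$E^1_{k,q}=H_q(G_{n+1-k};F(P_{n+1-k})).$$

Each face of this standard word is carried to the standard word of length $k-1$ by a permutation of the last $k$ copies of $X$. That permutation fixes $P_{n+1-k}$ pointwise and commutes with $G_{n+1-k}$. So each of the $k$ faces induces $s_{n+1-k,q}$. Their alternating sum $d^1$ is $s_{n+1-k,q}$ for odd $k$ and zero for even $k$. Therefore, when $n-k\ge a$,
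$$E^2_{k,q}=\begin{cases}\operatorname{coker}s_{n-k,q}&k\text{ even},\\ \ker s_{n-k+1,q}&k\text{ odd}.\end{cases}\tag{6}$$

We must thus show that $E^2_{j,i}=0$ for $j\in\{0,1\}$ and $n\ge2i+a+j$. We induct on $i$.

We have $E^\infty_{j,i}=0$, because $2(i+j)+a\le n+1$. No differential $d^t$ with $t\ge2$ leaves this position. One arriving there starts at $(k,q)=(j+t,\,i-t+1)$, where $q<i$ and
$$n-k\ \ge\ 2i+a-t\ =\ 2q+a+t-2\ \ge\ 2q+a.$$
Its source is zero: trivially if $q<0$, and otherwise by (6) and induction. Hence $E^2_{j,i}=E^\infty_{j,i}=0$. ∎

**Proof of Theorem 1.** If $B=X$ is basic, Proposition 3(ii) gives the hypothesis of Lemma 4 with $F=\mathbb Z$ and $a=\varepsilon$. This proves the theorem in that case.

If $B=X_1\times\dots\times X_l$ with each $X_j$ basic, factor (1) by adding the $X_j$ one at a time. The group to which $X_j$ is added is isomorphic to $A_j\times X_j^n$ for some group $A_j$. So the basic case applies to each step. If $B$ is centreless, then so is every $X_j$.

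It remains to see that a RAAG $B$ is such a product. By the description of its centre, $B=\mathbb Z^d\times C$ with $C$ centreless. The group $B$ has finite cohomological dimension and so is torsion-free. If $C$ is a product of $l$ nontrivial groups, it therefore contains $\mathbb Z^l$, and $l\le\operatorname{cd}B$. Take $l$ maximal. The factors are then indecomposable, and they are centreless because $C$ is. ∎

## 5. The twisted versions

Nothing in this section is needed for Theorem 1.

### 5.1. The standard representation

The following contains [GW, Theorem C]. We prove it directly, because its isomorphism range is one step better than the general range in §5.2.

**Theorem 5.** *With $A,B,\varepsilon$ as in Theorem 1, the map*
$$H_i\big(\operatorname{Aut}(A\times B^n);H_1(A\times B^n)\big)\to H_i\big(\operatorname{Aut}(A\times B^{n+1});H_1(A\times B^{n+1})\big)$$
*is onto for $n\ge2i+\varepsilon+1$ and bijective for $n\ge2i+\varepsilon+2$.*

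*Proof.* As before, we may assume that $B=X$ is basic. We apply Lemma 4 with $F=H_1$ and $a=\varepsilon+1$. Let $m\ge\varepsilon+2$, and put $c=\lfloor(m-\varepsilon-1)/2\rfloor$ and $\Gamma=\Gamma(P_m)$. We must show that $C(P_m;H_1)$ has no homology in degrees $\le c$.

By (2), the projections belonging to the letters of $\tau$ identify $H_1(P_m)/H_1(K_\tau)$ with $\bigoplus_{x\in\tau}H_1(X)$. This gives an exact sequence
$$0\to C(P_m;H_1)\to C(P_m;\mathbb Z)\otimes H_1(P_m)\to\bigoplus_{x\in\Gamma}Q^x\to0.$$
Here $Q^x$ is the chain complex of the pair $(W(\Gamma),W(\Gamma\setminus x))$ with coefficients in $H_1(X)$, graded by word length.

The middle complex has no homology in degrees $\le c$, by Proposition 3(ii). It suffices to show that each of these pairs is $c$-connected, for then $Q^x$ has no homology in degrees $\le c+1$.

Apply Lemma 2(a) with $\Lambda=\Gamma\setminus x$. If $\tau$ has length $k\ge1$ and begins with $x$, then $\Lambda\cap\tau^\perp=\tau^\perp$. For $k<m-\varepsilon$, the complex $W(\tau^\perp)\cong W(P_{m-k})$ has connectivity at least $\lfloor(m-k-2-\varepsilon)/2\rfloor\ge c-k$. For $k\ge m-\varepsilon$ we have $c-k\le-2$, so there is nothing to check. ∎

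### 5.2. Polynomial coefficients and commutator subgroups

Here, and only here, we use the general stability theorem of Randal-Williams and Wahl, in the same way as [GW].

Fix a class of groups that contains $A$ and $X$ and is closed under isomorphism and finite products. In [GW] this is the class of RAAGs. Let $\mathcal C$ be the category on this class in which a morphism $H\to G$ is an injection $f$ together with a subgroup $K$ in the class such that $G=K\times f(H)$. It is symmetric monoidal under $\times$, and its unit is initial.

A *coefficient system* is a functor $F$ from the full subcategory on the groups $P_n$ to abelian groups. Degrees are defined recursively [RW, Definition 4.10]:

- $F$ has *degree $-1$ at $N$* if $F(P_n)=0$ for $n\ge N$.
- $F$ has *degree $r\ge0$ at $N$* if the natural map $F\to F(X\times-)$ has kernel of degree $-1$ at $N$ and cokernel of degree $r-1$ at $N-1$.
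- $F$ is *split* if, in addition, this map is split injective at every stage of the recursion.

The next theorem contains [GW, Theorem 5.1].

**Theorem 6.** *Let $A$ be any group, let $X$ be basic, and let $F$ have degree $r\ge 0$ at $N\ge0$. Write $G_n'$ for the commutator subgroup of $G_n$. The stabilisation maps from $H_i(G_n;F(P_n))$ and $H_i(G_n';F(P_n))$ are onto or bijective in the following ranges.*

| groups | $F$ | onto if $n-\varepsilon\ge$ | bijective if $n-\varepsilon\ge$ |
|---|---|---|---|
| $G_n$, $n>N$ | any | $2i+2r$ | $2i+2r+2$ |
| | split | $2i+r$ | $2i+r+2$ |
| | constant | $2i$ | $2i+1$ |
| $G_n'$, $n>2N$ | any | $3i+3r+1$ | $3i+3r+4$ |
| | split | $3i+2r+1$ | $3i+2r+4$ |
| | constant | $3i+1$ | $3i+3$ |

*Proof.* We use [RW, Theorems 3.1, 3.4 and 4.20], with the passage to commutator subgroups as in [RW, Corollaries B and 3.9]. These give the table, with $\varepsilon=0$, for objects $A',X$ of any symmetric monoidal category with initial unit, provided that for all $m\ge1$:

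1. For $1\le k\le m$, the group $\operatorname{Aut}(A'\times X^m)$ is transitive on $\operatorname{Hom}_{\mathcal C}(X^k,A'\times X^m)$, and $\operatorname{Aut}(A'\times X^{m-k})$ maps isomorphically onto the stabiliser of the standard morphism.
2. The semisimplicial set $\operatorname{Hom}_{\mathcal C}(X^{\bullet+1},A'\times X^m)$ is $\lfloor(m-2)/2\rfloor$-connected.

Take $A'=A\times X^\varepsilon$ and $m=n-\varepsilon$, so that $A'\times X^m=P_n$. By (2) and Proposition 3(i), the morphisms $X^k\to P_n$ with $k\le m$ are exactly the words of length $k$. So condition 1 was checked in the proof of Lemma 4. Condition 2 depends only on the $(m-1)$-skeleton, so it follows from Proposition 3(ii).

If $\varepsilon=1$, then $F$ has degree $r$ at $\max(N-1,0)$ in the index $m$. The conditions $n>N$ and $n>2N$ imply their counterparts for $m$, except when $(n,N)=(1,0)$. In that case the table asserts only surjectivity for $i=r=0$. This holds because $F(P_1)\to F(P_2)$ is then onto. ∎

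Applying the last row to the basic factors of $B$, one at a time, gives [GW, Theorem B].
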